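# A short proof of isomonodromy along the caustic of a Dubrovin–Frobenius manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes proved that the differential equation attached to a Dubrovin–Frobenius manifold has constant monodromy data along a caustic of type $I_2(m)\times A_1^{n-2}$, and that its non-zero formal exponents are $\pm\frac{m-2}{2m}$. We give a short proof consisting of a commutator identity, a two-term recursion and a Laplace integral. It uses neither Sibuya's theorem nor any general isomonodromy theorem. It allows the induced metric on the caustic to degenerate, and further eigenvalues of the Euler multiplication to coincide.

## 1. The theorem

Let $(M,\circ,e,E,\eta)$ be a Dubrovin–Frobenius manifold of dimension $n$ and charge $d$, with Levi-Civita connection $\nabla$. We work near a point $p$ in a $\nabla$-flat frame. Thus vector fields are column vectors, $\nabla$ is ordinary differentiation, and $\eta$ and $\mu=\frac{2-d}{2}-\nabla E$ are constant. The multiplication operators are $\eta$-symmetric, and $\mu$ is $\eta$-skew.

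**Hypothesis.** As an $F$-manifold, $(M,p)\cong I_2(m)\times A_1^{n-2}$ with $m\ge3$.

This means that there are coordinates $(t,u_2,\dots,u_n)$ with $t(p)=0$ in which, writing $\partial_i=\partial/\partial u_i$,
$$\partial_i\circ\partial_j=\delta_{ij}\partial_i,\qquad \partial_t\circ\partial_i=\delta_{i2}\,\partial_t,\qquad \partial_t\circ\partial_t=t^{m-2}\partial_2 .$$
After translating the $u_i$, the Euler field has the standard form $E=\frac2m t\partial_t+\sum u_i\partial_i$ (see [H, Theorems 2.11 and 4.7]). The indices $i,j$ always run over $2,\dots,n$. Near $p$ the caustic is $K=\{t=0\}$, with coordinates $u=(u_2,\dots,u_n)$. Put
$$P_i=\partial_i\circ,\qquad N=\partial_t\circ,\qquad U=E\circ=\tfrac2m tN+\sum u_iP_i .$$

Our starting point is the flatness of Dubrovin's connection [D, Lecture 2]. It says that the operators
$$L=\partial_z+U-\mu/z,\qquad L_i=\partial_i+zP_i,\qquad L_t=\partial_t+zN$$
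commute. In particular, $[L_i,L_t]=0$ and $[L_t,L]=0$ give
$$\partial_iN=\partial_tP_i,\qquad \partial_tU=N+[N,\mu].\tag{1}$$

We study the family of ordinary differential equations $LY=0$ for $u\in K$, with $z$ in the universal cover of $\mathbb C^*$. A solution is *horizontal* if also $L_iY=0$ for all $i$. Set
$$b=\frac{m-2}{2m}\in\bigl(0,\tfrac12\bigr),\qquad B=\operatorname{diag}(b,-b,0,\dots,0),\qquad \Lambda=\operatorname{diag}(u_2,u_2,u_3,\dots,u_n).$$

A holomorphic frame $H=(h_1,\dots,h_n)$ of $TM|_K$ is *adapted* if each column $h=h_\alpha$ satisfies, for all $i$,
$$P_ah=h,\qquad P_a\mu h=\beta h,\qquad P_a\partial_ih=0,\qquad\text{where } a=\max(\alpha,2),\ \ \beta=B_{\alpha\alpha}.\tag{2}$$

Fix an *admissible* angle $\phi$, meaning that $\operatorname{Re}\bigl(e^{\mathrm i\phi}(u_i(p)-u_j(p))\bigr)\ne0$ whenever $u_i(p)\neq u_j(p)$. For $\nu\in\mathbb Z$ put
$$\phi_\nu=\phi+(\nu-\tfrac12)\pi,\qquad S_\nu=\{\,|\arg z-\phi_\nu|<\tfrac\pi2+\epsilon\,\}.$$

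**Theorem.** *Adapted frames exist near $p$. Let $H$ be any one of them. For every sufficiently small $\epsilon>0$ there is a polydisc $\Delta\subset K$ centred at $p$ on which the following hold.*

**(a)** *The equation $LY=0$ has a unique formal solution*
$$\hat Y=\Bigl(H+\sum_{k\ge1}H_k(u)z^{-k}\Bigr)z^Be^{-z\Lambda}$$
*with holomorphic coefficients. For each $\nu$ it has a unique fundamental solution $Y_\nu$ with $Y_\nu\sim\hat Y$ as $z\to\infty$ in $S_\nu$. The expansion is uniform in $u$, and $Y_\nu$ is holomorphic and horizontal.*

**(b)** *Every Levelt fundamental solution $T(z)z^Dz^Q$ of the equation at $u=p$, where $T$ is holomorphic and invertible at $z=0$, extends uniquely to a horizontal solution $Y_{\rm L}$. This extension has Levelt form with the same exponents $D,Q$.*

**(c)** *All the monodromy data are independent of $u$: the exponents $D,Q$ and the monodromy $e^{2\pi\mathrm iQ}$ at $0$, the exponent of formal monodromy $B$, the Stokes matrices $Y_\nu^{-1}Y_{\nu+1}$, and the central connection matrix $Y_0^{-1}Y_{\rm L}$.*

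## 2. Previous work and what is new

At semisimple points, isomonodromy is due to Dubrovin [D]. Coalescing eigenvalues at semisimple points were treated by Galkin–Golyshev–Iritani [GGI, §2] and Cotti–Dubrovin–Guzzetti [CDG]. Sabbah [Sa] gave a short proof of the resulting vanishing of Stokes entries.

On the caustic, the theorem is due to Reyes [R, Theorem 6.6 and Proposition 5.3]. He assumes that $\eta|_{TK}$ is non-degenerate, and his construction needs $u_2,\dots,u_n$ to be pairwise distinct. Guzzetti [G] obtains strong isomonodromy on the caustic, again for distinct $u_i$, by applying his general theory of deformations along a coalescence stratum to the geometry described in [R]. These are the two earlier proofs known to me. Exponents of rank-two connections over $I_2(m)$ are also computed in [DH, §8], through a classification by normal forms.

What is new here is the proof. It compares with that of [R] as follows.

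| In [R] | Here |
|---|---|
| A curvature computation for an auxiliary connection, the construction of a parallel eigenframe, and a Christoffel-symbol computation of the exponent | An explicit frame, and one observation about commutators with $N$ used twice (§3) |
| Formal block diagonalisation, followed by a Fuchsian reduction | One two-term recursion for a vector (§4) |
| Sibuya's theorem with parameters, followed by an asymptotic analysis of $dY_\nu\,Y_\nu^{-1}$ | A Laplace integral, which is horizontal by integration by parts (§5) |

Beyond the set-up of §1, we use only elementary complex analysis and the basic theory of linear differential equations. Neither of the two restrictions in [R] is needed.

The Laplace method is classical [BJL], and is applied to semisimple Frobenius manifolds in [D, Lecture 5] and [GGI, §2.5]. The idea of extending formal coefficients across $u_i=u_j$ by means of the deformation equations comes from [CDG, Proposition 19.3]; see also [Sa, Appendix A].

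## 3. The frame and the exponent

The $P_i$ are complementary $\eta$-symmetric projectors. Their images are therefore mutually orthogonal, and $\eta$ is non-degenerate on each. The image of $P_2$ is spanned by $\partial_t$ and $\partial_2$. On $K$ we have $\eta(\partial_t,\partial_t)=\eta(\partial_t\circ\partial_t,e)=0$, so $g:=\eta(\partial_t,\partial_2)\neq0$.

**Lemma 1.** *The following frame $H$ is adapted:*
$$h_1=\frac{\partial_t}{\sqrt g},\qquad h_2=\frac1{\sqrt g}\Bigl(\partial_2-\frac{\eta(\partial_2,\partial_2)}{2g}\,\partial_t\Bigr),\qquad h_i=\frac{\partial_i}{\sqrt{\eta(\partial_i,\partial_i)}}\quad(i\ge3).$$

*Proof.* In this frame both $\eta$ and $N$ have constant matrices on $K$. The Gram matrix is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus I$, while $N$ sends $h_2$ to $h_1$ and kills the other vectors.

Write $\langle A\rangle=\sum P_iAP_i$ for the block-diagonal part of an endomorphism $A$. If $A$ is skew, then so is $\langle A\rangle$. By the form of the Gram matrix, there is then a scalar $s$ with
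$$H^{-1}\langle A\rangle H=\operatorname{diag}(s,-s,0,\dots,0),\qquad\text{and hence}\qquad[\langle A\rangle,N]=2sN.\tag{3}$$
So the commutator with $N$ determines $\langle A\rangle$.

Differentiating $P_i^2=P_i$ and multiplying by $P_j$ on both sides gives $\langle\partial_tP_i\rangle=0$. On $K$ we have $\partial_tU=\frac2mN+\sum u_i\partial_tP_i$. Since $N$ commutes with every $P_i$, the block-diagonal parts of (1) on $K$ are
$$\langle\partial_iN\rangle=0,\qquad [\langle\mu\rangle,N]=\bigl(1-\tfrac2m\bigr)N=2bN.$$

Apply (3) to $A=\mu$. It gives $H^{-1}\langle\mu\rangle H=B$, which is the second condition in (2).

Next apply (3) to $A=(\partial_iH)H^{-1}$. This $A$ is skew because the Gram matrix is constant, and $[A,N]=\partial_iN$ because $H^{-1}NH$ is constant. Hence $[\langle A\rangle,N]=\langle\partial_iN\rangle=0$, so $\langle A\rangle=0$. This is the third condition in (2). The first condition is clear. ∎

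From now on $H$ is any adapted frame, and we work on $K$, where $U=\sum u_iP_i$. We construct solutions one column at a time, so fix $h,a,\beta$ as in (2).

## 4. The formal solution is horizontal

Consider series $\hat y=e^{-zu_a}\sum_{k\ge0}y_k(u)z^{\beta-k}$, and put $y_{-1}=0$. The equations $L\hat y=0$ and $L_i\hat y=0$ say respectively that, for all $k\ge-1$,
$$(U-u_a)y_{k+1}=(\mu+k-\beta)y_k,\tag{4}$$
$$\partial_iy_k+(P_i-\delta_{ia})y_{k+1}=0.\tag{5}$$

**Lemma 2.** *On a small polydisc centred at $p$, the recursion (4) has a unique holomorphic solution with $y_0=h$. This solution satisfies (5), and $|y_k|\le c^{k+1}k!$ for some constant $c$.*

*Proof.* First work on the dense open set $K^*\subset K$ where the $u_i$ are pairwise distinct. Applying the projectors shows that (4) is equivalent to the following equations for $k\ge0$:
$$P_iy_k=(u_i-u_a)^{-1}P_i(\mu+k-1-\beta)y_{k-1}\qquad(i\ne a),\tag{6}$$
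$$(\langle\mu\rangle+k-\beta)P_ay_k=-P_a\mu(1-P_a)y_k.\tag{7}$$
For $k=0$ they hold with $y_0=h$. For $k\ge1$, the matrix
$$\langle\mu\rangle+k-\beta=H(B+k-\beta)H^{-1}$$
has eigenvalues at least $1-2b>0$. Its inverse is block diagonal, holomorphic near $p$, and bounded uniformly in $k$. So (6) and (7) determine $y_k$ from $y_{k-1}$. They also give $|y_k|\le ck|y_{k-1}|$, and hence the stated bound, on each compact subset of $K^*$.

Equation (6) forces $y_0=P_ay_0$ for every solution of (4). Thus *a solution of (4) whose leading coefficient is killed by $P_a$ is zero.*

Now $L_i\hat y$ is a series of the same form as $\hat y$, because $(P_i-\delta_{ia})h=0$. It is killed by $L$, because $[L,L_i]=0$. Its leading coefficient $\partial_ih+(P_i-\delta_{ia})y_1$ is killed by $P_a$, by (2). Hence $L_i\hat y=0$. This proves the lemma when $p\in K^*$, which is the case treated in [R].

Suppose $p\notin K^*$. By (5), $P_iy_{k+1}=-\partial_iy_k$ for $i\neq a$. Together with (7), this shows inductively that all the $y_k$ extend holomorphically to one fixed neighbourhood of $p$. Take a polydisc centred at $p$ with small, pairwise distinct radii. Its distinguished boundary is a compact subset of $K^*$, so the bound holds there. By the maximum principle it holds on the whole polydisc. ∎

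## 5. Its Laplace sum is horizontal

Put $f_k(\zeta)=\zeta^{k+1-\beta}/\Gamma(k+2-\beta)$ and
$$\psi(\zeta,u)=\sum_{k\ge0}y_k(u)f_k(\zeta).$$
By Lemma 2 this series converges for $|\zeta|<2r$, where $r=1/(2c)$, and $\psi=O(|\zeta|^{1-\beta})$ tends to $0$ with $\zeta$. Write a prime for $\partial_\zeta$. Since $f_k'=f_{k-1}$ and $\zeta f_k'=(k+1-\beta)f_k$, equations (4) and (5) become
$$(U-u_a-\zeta)\psi'=(\mu-1)\psi,\qquad \partial_i\psi+(P_i-\delta_{ia})\psi'=0.\tag{8}$$

**Continuation.** Let $\Sigma_\nu=\{|\arg\zeta+\phi_\nu|\le2\epsilon\}$. On the bisector of this sector, $e^{\mathrm i\phi}\zeta$ is purely imaginary. By admissibility, if $\epsilon$ is small then $\Sigma_\nu$ contains no non-zero difference $u_i(p)-u_j(p)$.

Choose $\Delta$ so small that, for $u\in\overline\Delta$, no difference $u_i-u_j$ lies in $\Sigma_\nu\cap\{|\zeta|\ge r\}$. This condition depends only on the parity of $\nu$, so one $\Delta$ serves for all $\nu$.

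On $\Sigma_\nu\cap\{|\zeta|\ge r\}$, the first equation in (8) is a linear differential equation for $\psi$ with coefficient $(U-u_a-\zeta)^{-1}(\mu-1)$. This coefficient is holomorphic and uniformly $O(1/|\zeta|)$. So $\psi$ continues holomorphically to $\Sigma_\nu\times\Delta$, where both equations (8) persist. By Gronwall's inequality, $\psi$ grows at most polynomially in $\zeta$, uniformly in $u$. By (8), so do its first derivatives.

**The solution.** For $z\in S_\nu$ choose a ray $\arg\zeta=\theta$ in $\Sigma_\nu$ with $|\arg z+\theta|\le\frac\pi2-\epsilon$. Integrating along this ray, set
$$y(z,u)=z^2e^{-zu_a}\int_0^\infty e^{-z\zeta}\,\psi(\zeta,u)\,d\zeta .$$
By Cauchy's theorem the choice of ray is immaterial, and $y$ is holomorphic on $S_\nu\times\Delta$.

Differentiate under the integral sign and integrate by parts. There are no boundary terms, so (8) gives
$$Ly=z\,e^{-zu_a}\int_0^\infty e^{-z\zeta}\bigl[(U-u_a-\zeta)\psi'-(\mu-1)\psi\bigr]d\zeta=0,$$
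$$L_iy=z^2e^{-zu_a}\int_0^\infty e^{-z\zeta}\bigl[\partial_i\psi+(P_i-\delta_{ia})\psi'\bigr]d\zeta=0.$$
Thus $y$ is a horizontal solution. As such, it continues to the whole universal cover of $\mathbb C^*$.

**Asymptotics.** We have $z^2\int_0^\infty e^{-z\zeta}f_k\,d\zeta=z^{\beta-k}$. For each $l$, convergence near $0$ and polynomial growth at infinity give
$$\Bigl|\psi-\sum_{k<l}y_kf_k\Bigr|\le c_l\,|\zeta|^{l+1-\beta}e^{|\zeta|}\qquad\text{on }\Sigma_\nu\times\Delta.$$
On the ray of integration, $|e^{-z\zeta}|\le e^{-|z||\zeta|\sin\epsilon}$. Therefore
$$e^{zu_a}y=\sum_{k<l}y_kz^{\beta-k}+O(|z|^{\beta-l})$$
as $z\to\infty$, uniformly on $S_\nu\times\Delta$. That is, $y\sim\hat y$.

## 6. Proof of the theorem

Adapted frames exist by Lemma 1.

**(a)** Apply §§4–5 to each column of $H$. This gives the unique formal solution $\hat Y$, and horizontal solutions $Y_\nu\sim\hat Y$. They are fundamental because $H$ is invertible.

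For uniqueness, fix $u$ and let $Y$ be another solution with the same expansion along every ray of $S_\nu$. The matrix
$$Y_\nu^{-1}Y-I=e^{z\Lambda}z^{-B}\,O(1/z)\,z^Be^{-z\Lambda}$$
does not depend on $z$. Its $(\alpha,\gamma)$ entry is $e^{z(\Lambda_{\alpha\alpha}-\Lambda_{\gamma\gamma})}O(|z|^{2b-1})$. Since $S_\nu$ has opening greater than $\pi$, it contains a ray on which this exponential has modulus $1$. As $2b<1$, the entry is zero.

**(b)** The $L_i$ commute and depend polynomially on $z$. So the system $L_iG=0$, $G(z,p)=I$ has a unique solution. It is holomorphic and invertible on $\mathbb C\times\Delta$, and $G(0,u)=I$. The only possible horizontal extension is
$$Y_{\rm L}=G(z,u)\,T(z)\,z^Dz^Q .$$
It has Levelt form with exponents $D,Q$, and it is killed by every $L_i$. Then $LY_{\rm L}$ is also killed by every $L_i$, and it vanishes at $u=p$. Hence $LY_{\rm L}=0$.

**(c)** The exponents $B,D,Q$ are constant by (a) and (b). If $Y$ and $\tilde Y$ are horizontal fundamental solutions, then
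$$\partial_i(Y^{-1}\tilde Y)=Y^{-1}(zP_i-zP_i)\tilde Y=0.$$
This applies to the Stokes matrices and to the central connection matrix. ∎

**Agreement with the normalisations of [R].** Reyes writes the equation in an orthonormal frame $\Psi$. This replaces each solution $Y$ by $\Psi^{-1}Y$ and changes no monodromy data.

He chooses the leading coefficient $H_0$ so that the first two columns of $\Psi H_0$ are eigenvectors of $P_2\mu P_2$ in $\operatorname{im}P_2$, parallel for $P_2\nabla$. The other columns are the normalised idempotents. By Lemma 1 the two eigenvalues are $\pm b$, which is his formula for the exponent. With its first two columns ordered accordingly, $\Psi H_0$ is therefore an adapted frame.

By the uniqueness in (a), his solutions $Y_\nu$ are those constructed here for $H=\Psi H_0$. His Levelt solution is normalised to be horizontal, so it is one of those in (b). The theorem thus contains [R, Theorem 6.6 and Proposition 5.3].
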